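\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[itemize]{topsep=3pt}
\setlist[enumerate]{topsep=3pt}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\C}{\mathcal C}
\newcommand{\lex}{\mathrm{lex}}
\DeclareMathOperator{\sgn}{sgn}

\title{EFX allocations exist for single-crossing valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the existence of complete allocations of indivisible items that are
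\emph{envy-free up to any item (EFX)}. Our results place no bound on the number of
agents, of distinct valuations, or of types of items, and they hold for monotone
valuations that need not be additive.
\begin{enumerate}
    \item Single-crossing valuations: Suppose the agents can be lined up so that the
    preference between any two disjoint bundles switches at most once along the line.
    We prove that a complete EFX allocation exists, and that it can be chosen so that
    nobody envies an earlier agent.
    \item Valuations of rank two: We deduce that a complete EFX allocation exists
    whenever the valuations span a linear space of dimension at most two. For additive
    valuations, this is the case in which every item has two numerical features and
    every agent weighs them in their own way.
\end{enumerate}
The second result contains both the theorem of Gorantla, Marwaha, and Velusamy for two
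types of items and the theorem of Mahara for two distinct valuations. For monotone
valuations, dimension two is best possible.
\end{abstract}

\tableofcontents
\clearpage

\section{Introduction}\label{sec:intro}

An allocation of indivisible items is \emph{envy-free up to any item (EFX)} if every agent
likes their own bundle at least as much as every strict subset of every other bundle
\cite{CKMPSW,PR}. Deciding when all the items can be allocated in this way is a central
problem of fair division. For additive valuations it is open whether this is always
possible. For general monotone valuations it was recently shown to be impossible, already
for three agents and eight items \cite{AMM,MS}.

When the number of agents is unbounded, two kinds of restriction have been especially
fruitful. The first bounds the number $d$ of distinct valuations. Complete EFX allocations
exist for $d=1$ \cite{PR}, for $d=2$ \cite{Mah1,Mah2}, and, for additive valuations, for
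$d=3$ \cite{HGNV}. The second, introduced by Gorantla, Marwaha, and Velusamy \cite{GMV},
bounds the number $t$ of types of items. For additive valuations, they proved existence for
$t=2$, and recent preprints prove it for $t=3$ \cite{Song,Sweep}.

Both restrictions limit the ways in which agents can disagree, and both do so by requiring
exact duplicates. But disagreement can be simple without any duplicates. Suppose that a
department hands out used computers, and that each person cares about a weighted sum of total
memory and total processing power. If no two computers and no two weights are alike, then $t$
is the number of items and $d$ is the number of agents. Yet the agents disagree about a
single number.

In this paper, we show that \emph{one-dimensional disagreement} is by itself enough for EFX.
We formalize it by the \emph{single-crossing} condition, a standard assumption in the
theories of taxation and voting \cite{Mirrlees,Roberts,GS}.

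\subsection{Setup}\label{sec:setup}

Let $M$ be a finite set of items. A multiset, as in \cite{GMV}, is turned into a set by
labeling the copies of each type. The agents are $[n]:=\{1,\dots,n\}$. Agent $i$ has a
\emph{valuation} $V_i:2^M\to[0,\infty)$. Throughout, valuations satisfy $V_i(\varnothing)=0$
and are \emph{monotone}: $V_i(S)\le V_i(T)$ whenever $S\subseteq T$. A valuation is
\emph{additive} if $V_i(S)=\sum_{g\in S}V_i(\{g\})$ for all $S$.

An \emph{allocation} $\X=\langle X_1,\dots,X_n\rangle$ consists of pairwise disjoint,
possibly empty subsets of $M$, called \emph{bundles}. It is \emph{complete} if their union is
$M$. It is \emph{EFX} if
\[
    V_i(X_i)\ge V_i(X_j\setminus\{g\})\qquad\text{for all } i,j\in[n] \text{ and all } g\in X_j~.
\]
This is the strong form of the definition, in which $g$ may be worthless to agent $i$.

\subsection{Our results}

\subsubsection{Result 1: EFX for single-crossing valuations}

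\begin{definition}\label{def:sc}
The valuations $V_1,\dots,V_n$ are \emph{single-crossing} if, for every two disjoint sets
$S,T\subseteq M$, the sequence
\[
    \sgn\big(V_1(S)-V_1(T)\big),~\dots,~\sgn\big(V_n(S)-V_n(T)\big)
\]
is nondecreasing or nonincreasing.
\end{definition}

The direction, and the place at which the sign changes, may depend on $S$ and $T$ in any way.
The condition says nothing about an individual valuation, and any two valuations satisfy it.
Our main result is the following.

\begin{theorem}\label{thm:main}
If $V_1,\dots,V_n$ are single-crossing, then there is a complete EFX allocation $\X$.
Moreover, $\X$ can be chosen so that $V_i(X_i)\ge V_i(X_j)$ whenever $j<i$.
\end{theorem}

In particular, agent $n$ envies nobody. For $n=2$ this is the guarantee of the cut-and-choose
protocol of Plaut and Roughgarden \cite{PR}.

Here is an outline of the proof. Call a possibly incomplete EFX allocation \emph{forward} if
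nobody envies an earlier agent. We show that an incomplete forward allocation can always be
improved lexicographically, with agent $1$ having the highest priority. Some agents may have
to lose in such an improvement (see Section~\ref{sec:pareto}), and the task is to confine the
losses to agents of low priority.
\begin{enumerate}
    \item We take away the bundle of agent $n$, and let the other agents trade their bundles
    for better subsets of the unallocated items. The \emph{last} agent in the line who wants a
    subset is the one who gets it, which keeps the allocation forward.

    \item When trading stops, some agent $y$ has a \emph{spare}: an unallocated set $Y$ that
    $y$ likes at least as much as the bundle of every earlier agent. We arrange that the
    first $y$ agents have made lexicographic progress even if $y$ is later pushed back to $Y$.

    \item The agent without a bundle now takes their favorite among $Y$, the earlier bundles,
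    and the strict subsets of later bundles. This may displace another agent, who does the
    same, and so on. Single-crossing prevents this cascade from harming the agents before $y$.
    Indeed, if an agent $h>y$ prefers a bundle $X_j$ with $j<y$ to $Y$, then the preference
    between $X_j$ and $Y$ has already switched between $y$ and $h$. So $j$ prefers $Y$ to
    $X_j$, and can be compensated.
\end{enumerate}
The full proof is in Section~\ref{sec:sc}. It does not rely on any earlier existence theorem.

\subsubsection{Result 2: EFX in rank at most two}

The \emph{rank} of an instance is the dimension of the real vector space spanned by the
functions $V_1,\dots,V_n$. It is at most $d$. For additive valuations it equals the rank of the
matrix of item values, so it is also at most $t$.

\begin{theorem}\label{thm:rank}
Every instance of rank at most two has a complete EFX allocation.
\end{theorem}

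The existence theorems for $t\le2$ \cite{GMV} and for $d\le2$ \cite{Mah1,Mah2} are therefore
special cases of one statement. That statement also covers the computers above, where $t$ and
$d$ are both unbounded. To our knowledge, Theorem~\ref{thm:rank} is new even for additive
valuations. For monotone valuations it is sharp, because the three-agent counterexamples of
\cite{AMM,MS} have rank at most three.

The two features need not be additive, and they need not be combined linearly.

\begin{corollary}\label{cor:features}
Let $P$ and $Q$ be any two valuations. A complete EFX allocation exists in each of the
following cases.
\begin{enumerate}[label=(\alph*)]
    \item Every agent has $V_i=f_i(a_iP+b_iQ)$, where $a_i,b_i\ge0$ and $f_i$ is nondecreasing
    with $f_i(0)=0$.
    \item Every agent has a Cobb--Douglas valuation $V_i=P^{\theta_i}Q^{1-\theta_i}$, where
    $0<\theta_i<1$.
    \item Every agent has a Leontief valuation $V_i=\min\{P,\theta_iQ\}$, where $\theta_i>0$.
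\end{enumerate}
\end{corollary}

If $P$ and $Q$ count the items of two types, this extends the EFX theorem of \cite{GMV} to
personal budget caps and to standard models of complementary items. We prove
Theorem~\ref{thm:rank} and Corollary~\ref{cor:features} in Section~\ref{sec:rank}.

\subsection{Future questions}

We do not settle the existence of EFX allocations for all additive valuations.
Theorem~\ref{thm:rank} suggests approaching that problem through the rank.
\begin{enumerate}
    \item Does every additive instance of rank three have a complete EFX allocation? This would
    unify the theorems for $d=3$ and for $t=3$.
    \item For additive instances of rank two, can a complete EFX allocation be found in
    polynomial time?
    \item Does existence persist when the agents are the vertices of a tree and their
    valuations are single-crossing along every path, as in \cite{CPS}?
\end{enumerate}

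\subsection{Related work}

The closest results are those of Gorantla, Marwaha, and Velusamy \cite{GMV} and Mahara
\cite{Mah1,Mah2}. The algorithm of \cite{GMV} already sorts the agents by their relative value
for the two types, which is the single-crossing order in that setting. Mahara's theorem
\cite{Mah2} allows two arbitrary monotone valuations.

Other existence theorems cover three additive agents \cite{CGM}, three agents of whom only one
need be additive \cite{AACGMM}, four additive agents \cite{Four}, at most $n+4$ items
\cite{CWW}, additive valuations with a common ranking of the items \cite{PR} or with two
possible item values \cite{ABFHV}, and additive valuations on multigraphs \cite{Multi}. None of
these, nor the results for $d=3$ and $t=3$, contains Theorem~\ref{thm:rank}, and our theorems do
not contain them. For unrestricted additive valuations, the best approximation to EFX that we
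know of has factor $1/\sqrt2$ \cite{Approx}.

Our proof borrows three ideas. Trading a bundle for a minimal envied set is due to Chaudhury,
Kavitha, Mehlhorn, and Sgouritsa \cite{CKMS}. The lexicographic potential comes from Chaudhury,
Garg, and Mehlhorn \cite{CGM}, and Mahara \cite{Mah2} uses potentials of this kind for monotone
valuations. Protecting an agent by keeping two bundles acceptable to them goes back to
cut-and-choose, and it drives the three-agent proof of Akrami et al.\ \cite{AACGMM}. What we add
is the use of forward allocations together with Lemma~\ref{lem:repair}, by which one spare bundle
protects an entire initial segment of the agents.

\section{Existence of complete EFX allocations for single-crossing valuations}\label{sec:sc}

Throughout this section, $V_1,\dots,V_n$ are single-crossing.

\subsection{Preliminaries}\label{sec:prelim}

We first remove ties. Fix a linear order $\lhd$ on $2^M$ such that $T\lhd S$ whenever $|T|<|S|$.
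Write $S\succ_iT$ if $V_i(S)>V_i(T)$, or if $V_i(S)=V_i(T)$ and $T\lhd S$. Write $S\succeq_iT$ if
$S\succ_iT$ or $S=T$. Each $\succ_i$ is a strict linear order on $2^M$, and $S\succeq_iT$ implies
$V_i(S)\ge V_i(T)$. By monotonicity,
\begin{equation}\label{eq:mono}
    T\subsetneq S\quad\Longrightarrow\quad S\succ_iT~.
\end{equation}
Moreover, for all agents $j<y<h$ and all disjoint sets $S,T$,
\begin{equation}\label{eq:sc}
    S\succ_jT~\text{ and }~S\succ_hT\quad\Longrightarrow\quad S\succ_yT~.
\end{equation}
To see this, let $\sigma_i:=\sgn(V_i(S)-V_i(T))$. By Definition~\ref{def:sc},
$\sigma_y\ge\min\{\sigma_j,\sigma_h\}\ge0$. If $\sigma_y=1$, we are done. If $\sigma_y=0$, then
$\sigma_j=0$ or $\sigma_h=0$, so $T\lhd S$, and again $S\succ_yT$. From here on we use only
\eqref{eq:mono} and \eqref{eq:sc}.

We will also work with allocations $\X=\langle X_i:i\in A\rangle$ to a subset $A\subseteq[n]$ of
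the agents. An agent $i\in A$ \emph{envies} a set $S$ if $S\succ_iX_i$. Agents outside $A$ have no
bundle and are never counted as envying anything. A set is \emph{unallocated} if it is disjoint
from all bundles.

\begin{definition}\label{def:forward}
Let $\X$ be an allocation to $A$. A set $Z\subseteq M$ is \emph{safe at position $j\in[n]$} if no
agent envies a strict subset of $Z$, and no agent $i>j$ envies $Z$. The allocation is
\emph{forward} if $X_j$ is safe at position $j$ for every $j\in A$.
\end{definition}

A set that is safe at position $j$ is safe at every later position. It also stays safe when an
agent is removed from $A$ or receives a bundle that they prefer.

For an agent $h\notin A$, define the family of \emph{comparison sets}
\[
    \C_h(\X):=\{X_j: j\in A,~j<h\}~\cup~\{S: S\subsetneq X_j\text{ for some } j\in A,~j>h\}~.
\]

\begin{lemma}[Insertion]\label{lem:insert}
Let $\X$ be a forward allocation to $A$, and let $h\notin A$. Suppose that $Z$ is unallocated, is
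safe at position $h$, and satisfies $Z\succeq_hS$ for all $S\in\C_h(\X)$. Then giving $Z$ to $h$
yields a forward allocation to $A\cup\{h\}$.
\end{lemma}

\begin{proof}
Only the envy of $h$ has to be checked. By assumption, $h$ envies no earlier bundle and no strict
subset of a later bundle. By \eqref{eq:mono}, $h$ also envies no strict subset of an earlier
bundle or of $Z$.
\end{proof}

\begin{definition}\label{def:spare}
Let $\X$ be a forward allocation to $[n]\setminus\{h\}$, and let $y\le h$. An unallocated set $Y$
is a \emph{spare for $y$} if
\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=3em]
    \item no agent envies a strict subset of $Y$,
    \item no agent $i\ge y$ envies $Y$, and
    \item $Y\succeq_yX_j$ for all $j<y$.
\end{enumerate}
\end{definition}

A spare for $y$ is safe at position $y$. Note that agents before $y$ may envy it, and that the
case $y=h$ is allowed. Spares are produced by the following operation.

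\begin{lemma}[Exchange]\label{lem:exchange}
Let $\X$ be a forward allocation to $[n]\setminus\{h\}$. Let $Z$ be an unallocated set such that
some agent envies $Z$, but no agent envies a strict subset of $Z$. Let $z$ be the largest index of
an agent who envies $Z$, and suppose that $z<h$. If the bundle $X_z$ is replaced by $Z$, then the
new allocation is forward, and the released bundle $X_z$ is a spare for $z$ in it.
\end{lemma}

\begin{proof}
Agent $z$ becomes better off and nobody else changes, so all safe sets stay safe. The set $Z$ is
safe at position $z$ by the choice of $z$. Hence the new allocation is forward.

The released bundle $X_z$ is still safe at position $z$, and $z$ does not envy it because
$Z\succ_zX_z$. This gives (S1) and (S2). Property (S3) holds because $z$ envied no earlier bundle
in $\X$.
\end{proof}

We refer to this operation as an \emph{exchange with $Z$}. Finally, for two tuples of sets, we
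write $(S_1,\dots,S_k)>_{\lex}(T_1,\dots,T_k)$ if they differ and $S_i\succ_iT_i$ at the first
index $i$ where they do. We write $\ge_{\lex}$ if equality is also allowed. For each $k$, this is
a linear order.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We prove the following statement about improvements.

\begin{theorem}\label{thm:improve}
For every incomplete forward allocation $\X^*$ to $[n]$, there is a forward allocation $\X'$ to
$[n]$ with $\X'>_{\lex}\X^*$.
\end{theorem}

This implies Theorem~\ref{thm:main}. Indeed, the allocation in which all bundles are empty is
forward, and there are finitely many allocations. So there is a lexicographically largest forward
allocation to $[n]$, and it is complete by Theorem~\ref{thm:improve}. Since $X_i\succeq_iS$
implies $V_i(X_i)\ge V_i(S)$, this allocation is EFX and satisfies $V_i(X_i)\ge V_i(X_j)$ for
$j<i$.

The key to Theorem~\ref{thm:improve} is the next lemma, which is the only place where
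\eqref{eq:sc} is used.

\begin{lemma}[Repair]\label{lem:repair}
Let $\X$ be a forward allocation to $[n]\setminus\{h\}$, let $y\le h$, and let $Y$ be a spare for
$y$. Then there is a forward allocation $\X'$ to $[n]$ such that
\begin{equation}\label{eq:repair}
    (X'_1,\dots,X'_{y-1},X'_y)\ge_{\lex}(X_1,\dots,X_{y-1},Y)~.
\end{equation}
\end{lemma}

We postpone its proof to Section~\ref{sec:repair} and first show how it is applied.

\begin{proof}[Proof of Theorem~\ref{thm:improve}]
Remove agent $n$ from $\X^*$. This leaves a forward allocation to $[n-1]$. We write $F$ for the
set of all currently unallocated items. Initially $F\supsetneq X_n^*$, because $\X^*$ is
incomplete.

Suppose first that no agent in $[n-1]$ envies a strict subset of $F$. Then $F$ is safe at position
$n$, and $F\succ_nX_n^*\succeq_nX_j^*$ for all $j<n$. By Lemma~\ref{lem:insert}, giving $F$ to
agent $n$ yields a forward allocation, and it is lexicographically larger than $\X^*$. From now on,
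assume that some strict subset of $F$ is envied.

\medskip
\noindent\underline{\textbf{Step 1}}: As long as some agent in $[n-1]$ envies a strict subset of
$F$, choose an inclusion-minimal envied set $Z\subsetneq F$, and perform an exchange with $Z$. By
Lemma~\ref{lem:exchange}, the allocation stays forward. Each exchange makes one agent better off
and leaves the others unchanged, so the process stops.

Let $\X$ and $F$ now denote the final allocation to $[n-1]$ and the final set of unallocated items.
Then
\begin{equation}\label{eq:nobodyworse}
    X_i\succeq_iX_i^*\qquad\text{for all } i\in[n-1]~.
\end{equation}
At least one exchange took place. Let $y$ be the agent in the last one, and let $B$ be the bundle
that $y$ released in it. We record three facts:
\begin{equation}\label{eq:last}
    X_y\succ_yB\succeq_yX_y^*~,\qquad\quad B\succeq_yX_j\ \text{ for all } j<y~,\qquad\quad F\succ_yB~.
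\end{equation}
The first holds because bundles only improve, and the second is (S3). For the third, recall that
$y$ took a \emph{strict} subset of the items that were unallocated at that time. So
$F\supsetneq B$, and \eqref{eq:mono} applies.

\medskip
\noindent\underline{\textbf{Step 2}}: We find a spare and apply Lemma~\ref{lem:repair} with $h=n$.
No agent envies a strict subset of $F$, but $F$ itself may be envied.
\begin{itemize}
    \item \underline{\emph{Case (i)}}: No agent $i\ge y$ envies $F$. Then $F$ satisfies (S1) and
    (S2) for $y$, and it satisfies (S3) by \eqref{eq:last}. Lemma~\ref{lem:repair} gives a forward
    allocation $\X'$ to $[n]$ with
    \[
        (X'_1,\dots,X'_y)\ge_{\lex}(X_1,\dots,X_{y-1},F)>_{\lex}(X_1^*,\dots,X_y^*)~.
    \]
    The second inequality follows from \eqref{eq:nobodyworse} and $F\succ_yB\succeq_yX_y^*$.

    \item \underline{\emph{Case (ii)}}: Some agent $i\ge y$ envies $F$. Perform an exchange with
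    $F$. The agent $z$ who receives $F$ satisfies $y\le z<n$. The bundles of the agents before $z$
    do not change, and the released bundle $X_z$ is a spare for $z$. Lemma~\ref{lem:repair} gives a
    forward allocation $\X'$ to $[n]$ with
    \[
        (X'_1,\dots,X'_z)\ge_{\lex}(X_1,\dots,X_{z-1},X_z)>_{\lex}(X_1^*,\dots,X_z^*)~.
    \]
    The second inequality follows from \eqref{eq:nobodyworse}, $X_y\succ_yX_y^*$, and $y\le z$.
\end{itemize}
In both cases, $\X'>_{\lex}\X^*$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:repair}}\label{sec:repair}

\begin{proof}
We use induction on the pair of nonnegative integers
\[
    \Big(\sum_{i\ne h}|X_i|~,~h\Big)~,
\]
ordered by the first coordinate and then by the second. Let $E$ be the $\succ_h$-largest member of
$\C_h(\X)\cup\{Y\}$. If $E\ne Y$, then $E\succ_hY$, so $E$ is nonempty and lies in exactly one
bundle $X_j$. In that situation $E=X_j$ if $j<h$, and $E\subsetneq X_j$ if $j>h$. There are three
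cases, and only the second uses the induction hypothesis.

\medskip
\noindent\underline{\emph{Case (i)}}: $E=Y$. The set $Y$ is safe at position $y$, hence at position
$h$. By Lemma~\ref{lem:insert}, giving $Y$ to $h$ yields a forward allocation $\X'$ to $[n]$. The
first $y-1$ bundles are unchanged. If $h=y$, then $X'_y=Y$. If $h>y$, then $X'_y=X_y\succeq_yY$ by
(S2). So \eqref{eq:repair} holds.

\medskip
\noindent\underline{\emph{Case (ii)}}: $E\ne Y$ and $j\ge y$. We first check that $E$ is safe at
position $h$. If $j<h$, then $E=X_j$ is safe at the earlier position $j$. If $j>h$, then $E$ and all
its subsets are strict subsets of $X_j$, so nobody envies them.

Now remove agent $j$, and give $E$ to $h$. Removing $j$ does not add any comparison set for $h$. By
Lemma~\ref{lem:insert}, we obtain a forward allocation $\widetilde\X$ to $[n]\setminus\{j\}$.

Since $h\ge y$ and $j\ge y$, the first $y-1$ bundles are unchanged. The set $Y$ is still a spare for
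$y$. Indeed, it is still unallocated, (S3) is unaffected, and the new agent $h$ envies no subset of
$Y$ because $E\succ_hY$.

If $j>h$, the total size of the bundles has decreased. If $j<h$, the total size is the same and the
index of the missing agent has decreased. So the induction hypothesis applies to $\widetilde\X$,
$y$, and $Y$, and it gives \eqref{eq:repair}.

\medskip
\noindent\underline{\emph{Case (iii)}}: $E\ne Y$ and $j<y$. Here $E=X_j$ and $X_j\succ_hY$. By (S3),
this is impossible if $h=y$. Hence $j<y<h$. Since $X_j$ is nonempty, it differs from every other
bundle, and the choice of $E$ gives
\begin{equation}\label{eq:favorite}
    X_j\succ_hW\qquad\text{for every } W\in\mathcal W:=\{Y\}\cup\{X_i:j<i<y\}~.
\end{equation}
In the rest of this case, $X_i$ always denotes the bundle of $i$ in the original allocation $\X$.

We perform a sequence of exchanges that ends with agent $j$ releasing $X_j$. Before each exchange,
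the current allocation to $[n]\setminus\{h\}$ is forward, and we have an index $z$ and a set $W$
such that
\begin{itemize}
    \item $j<z\le y$, and every agent $i<z$ still holds $X_i$;
    \item $W\in\mathcal W$, and $W$ is a spare for $z$.
\end{itemize}
Initially $z=y$ and $W=Y$.

We claim that agent $j$ envies $W$. The sets $X_j$ and $W$ are disjoint, and they are distinct by
\eqref{eq:favorite}. If $X_j\succ_jW$, then \eqref{eq:favorite} and \eqref{eq:sc}, applied to
$j<z<h$, give $X_j\succ_zW$. This contradicts (S3). So $W\succ_jX_j$, as claimed.

Let $z'$ be the largest index of an agent who envies $W$. By the claim and (S2), $j\le z'<z$. By
(S1), we may perform an exchange with $W$. Agent $z'$ releases $X_{z'}$, which becomes a spare for
$z'$. If $z'>j$, the two conditions above hold for $z'$ and $X_{z'}$, and we repeat. The index
decreases each time, so eventually $z'=j$.

At that point, agent $j$ holds a set that they strictly prefer to $X_j$, and the agents before $j$
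hold their original bundles. The set $X_j$ is a spare for $j$, so it is unallocated and safe at
position $h$. Every agent before $h$ holds either $Y$ or a bundle $X_i$ with $i<h$, and the bundles
after $h$ have not changed. Hence every current comparison set for $h$ belongs to
$\C_h(\X)\cup\{Y\}$, in which $X_j$ is $\succ_h$-largest.

By Lemma~\ref{lem:insert}, giving $X_j$ to $h$ yields a forward allocation $\X'$ to $[n]$. It has
$X'_i=X_i$ for $i<j$ and $X'_j\succ_jX_j$. Since $j<y$, \eqref{eq:repair} holds.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark*}
The proof is a finite algorithm: start with empty bundles, and apply Theorem~\ref{thm:improve} until
no item is left. We do not claim a polynomial running time. At this level of generality none is
possible with value queries, since exponentially many can be necessary even for two agents with
identical submodular valuations \cite{PR}.
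\end{remark*}

\subsection{Pareto improvements do not suffice}\label{sec:pareto}

The geometric proof for $t=2$ in \cite{GMV} reaches a complete allocation from any partial EFX
allocation without ever hurting an agent. This cannot be done for single-crossing valuations, even
when $n=2$. The example below is a two-agent simplification of a pattern in the counterexample of
Mackenzie and Suzuki \cite{MS}.

\begin{example}
Let $M=\{a,a',b,c,e\}$, and let
\[
    V_1(S)=\begin{cases}2&\text{if }\{b,e\}\subseteq S,\\
    1&\text{else if }\{a,c\}\subseteq S,\\ 0&\text{otherwise,}\end{cases}
    \qquad\qquad
    V_2(S)=\begin{cases}2&\text{if }\{c,e\}\subseteq S,\\
    1&\text{else if }\{a',b\}\subseteq S,\\ 0&\text{otherwise.}\end{cases}
\]
The allocation $\X^*=\langle\{a,c\},\{a',b\}\rangle$ is envy-free and gives both agents value $1$.
Every allocation that gives both agents positive value extends $\X^*$. If $e$ is added to the first
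bundle, agent $2$ envies its strict subset $\{c,e\}$. If $e$ is added to the second bundle, agent
$1$ envies its strict subset $\{b,e\}$. So no complete EFX allocation Pareto dominates $\X^*$.

Our procedure removes agent $2$, which leaves $F=\{a',b,e\}$. Agent $1$ takes $\{b,e\}$ in an
exchange, after which $F=\{a,a',c\}$ is a spare for agent $1$. Agent $2$ takes this spare. The
result $\langle\{b,e\},\{a,a',c\}\rangle$ is complete and EFX, and the value of agent $2$ has
dropped to $0$.
\end{example}

\section{EFX for valuations with two features}\label{sec:rank}

\subsection{Proofs of Theorem~\ref{thm:rank} and Corollary~\ref{cor:features}}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
An agent whose valuation is identically zero satisfies the EFX inequalities in every allocation. If
all agents are of this kind, there is nothing to prove. Otherwise, replace each zero valuation by one
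of the nonzero valuations. This does not change the rank, and an EFX allocation of the new instance
is EFX in the old one.

By monotonicity, now $V_i(M)>0$ for all $i$. Rescaling a valuation affects neither the rank nor EFX,
so we may assume that $V_i(M)=1$ for all $i$. The functions in the span of $V_1,\dots,V_n$ that take
the value $1$ at $M$ form an affine space of dimension at most one. So there are functions
$U,D:2^M\to\mathbb R$ and real numbers $\theta_i$ such that
\[
    V_i=U+\theta_iD\qquad\text{for all } i\in[n]~.
\]
Relabel the agents so that $\theta_1\le\dots\le\theta_n$. For any two sets $S$ and $T$,
\[
    V_i(S)-V_i(T)=\big(U(S)-U(T)\big)+\theta_i\big(D(S)-D(T)\big)
\]
is monotone in $i$, and so is its sign. The valuations are therefore single-crossing, and
Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:features}]
For (a), the valuations $a_iP+b_iQ$ have rank at most two, so they admit a complete EFX allocation.
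Applying the nondecreasing function $f_i$ preserves the EFX inequalities of agent $i$.

For (b) and (c), sort the agents by $\theta_i$, and fix two sets $S$ and $T$. A set has value zero
exactly when $P$ or $Q$ vanishes on it, which does not depend on the agent. So if $S$ or $T$ has
value zero, the sign of $V_i(S)-V_i(T)$ is the same for all $i$. Otherwise, it suffices to show that
$\log V_i(S)-\log V_i(T)$ is a monotone function of $\theta_i$. In (b), it is affine in $\theta_i$.
In (c), put $s:=\log\theta_i$, $\alpha:=\log(P(S)/Q(S))$, and $\beta:=\log(P(T)/Q(T))$. Then
\[
    \log V_i(S)-\log V_i(T)=\log\frac{Q(S)}{Q(T)}+\min\{\alpha,s\}-\min\{\beta,s\}~,
\]
which is nondecreasing in $s$ if $\alpha\ge\beta$, and nonincreasing otherwise. In both cases the
valuations are single-crossing, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Limits of Theorem~\ref{thm:rank}}

Two known counterexamples mark the boundary of the theorem.
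\begin{itemize}
    \item There are three monotone valuations on eight items with no complete EFX allocation
    \cite{AMM,MS}. Such an instance has rank at most three. Together with Theorem~\ref{thm:rank},
    this shows that all monotone instances of rank at most $k$ have complete EFX allocations if and
    only if $k\le2$.
    \item For every $n\ge4$, He and Tao \cite{HT} give an instance of \emph{chores} with only two
    distinct additive cost functions and no complete EFX allocation. These cost functions have rank
    two and are single-crossing once identical agents are placed next to each other. So neither
    Theorem~\ref{thm:main} nor Theorem~\ref{thm:rank} carries over to chores.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{CKMPSW} I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D.~Procaccia, N.~Shah, and J.~Wang.
The unreasonable fairness of maximum Nash welfare.
\emph{ACM Transactions on Economics and Computation}, 2019.

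\bibitem{PR} B.~Plaut and T.~Roughgarden.
Almost envy-freeness with general valuations.
\emph{SIAM Journal on Discrete Mathematics}, 2020.

\bibitem{AMM} H.~Akrami, S.~Mackenzie, A.~Mayorov, K.~Mehlhorn, S.~Srinivas, M.~Suzuki, and
C.~Weidenbach. EFX need not exist. arXiv:2604.18216.

\bibitem{MS} S.~Mackenzie and M.~Suzuki.
Counterexamples to EFX for submodular and subadditive valuations. arXiv:2605.06451.

\bibitem{Mah1} R.~Mahara.
Existence of EFX for two additive valuations.
\emph{Discrete Applied Mathematics}, 2023.

\bibitem{Mah2} R.~Mahara.
Extension of additive valuations to general valuations on the existence of EFX.
\emph{Mathematics of Operations Research}, 2024.

\bibitem{HGNV} V.~Prakash HV, P.~Ghosal, P.~Nimbhorkar, and N.~Varma.
EFX exists for three types of agents. In \emph{EC}, 2025.

\bibitem{GMV} P.~Gorantla, K.~Marwaha, and S.~Velusamy.
Fair allocation of a multiset of indivisible items. In \emph{SODA}, 2023. arXiv:2202.05186.

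\bibitem{Song} L.~Song.
EFX allocations exist for three types of goods. arXiv:2612.43424.

\bibitem{Sweep} EFX allocations exist for three types of goods via a price sweep.
Preprint, arXiv:2612.48045.

\bibitem{Mirrlees} J.~A.~Mirrlees.
An exploration in the theory of optimum income taxation.
\emph{Review of Economic Studies}, 1971.

\bibitem{Roberts} K.~W.~S.~Roberts.
Voting over income tax schedules.
\emph{Journal of Public Economics}, 1977.

\bibitem{GS} J.~S.~Gans and M.~Smart.
Majority voting with single-crossing preferences.
\emph{Journal of Public Economics}, 1996.

\bibitem{CPS} A.~Clearwater, C.~Puppe, and A.~Slinko.
Generalizing the single-crossing property on lines and trees to intermediate preferences on median
graphs. In \emph{IJCAI}, 2015.

\bibitem{CGM} B.~R.~Chaudhury, J.~Garg, and K.~Mehlhorn.
EFX exists for three agents. \emph{Journal of the ACM}, 2024.

\bibitem{AACGMM} H.~Akrami, N.~Alon, B.~R.~Chaudhury, J.~Garg, K.~Mehlhorn, and R.~Mehta.
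EFX: A simpler approach and an (almost) optimal guarantee via rainbow cycle number.
\emph{Operations Research}, 2025.

\bibitem{Four} EFX allocations exist for four agents with additive goods.
Preprint, arXiv:2612.45371.

\bibitem{CWW} G.~Cui, Z.~Wang, and Z.~Wei.
The exact threshold for EFX with monotone valuations. arXiv:2612.20620.

\bibitem{ABFHV} G.~Amanatidis, G.~Birmpas, A.~Filos-Ratsikas, A.~Hollender, and A.~A.~Voudouris.
Maximum Nash welfare and other stories about EFX.
\emph{Theoretical Computer Science}, 2021.

\bibitem{Multi} M.~Afshinmehr, A.~Ashuri, P.~Mahmoudkhan, K.~Mehlhorn, and A.~M.~Shahrezaei.
EFX allocations exist on multi-graphs. arXiv:2606.18665.

\bibitem{Approx} M.~Afshinmehr, G.~Amanatidis, A.~Ashuri, V.~Prakash HV, C.~Santorinaios, and N.~Teh.
$1/\sqrt2$-EFX allocations exist. arXiv:2611.41829.

\bibitem{CKMS} B.~R.~Chaudhury, T.~Kavitha, K.~Mehlhorn, and A.~Sgouritsa.
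A little charity guarantees almost envy-freeness.
\emph{SIAM Journal on Computing}, 2021.

\bibitem{HT} W.~He and B.~Tao.
EFX for additive chores: Nonexistence, Pareto incompatibility, and bi-valued existence.
arXiv:2606.08872.

\end{thebibliography}

\end{document}
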